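\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\A}{\mathfrak A}
\newcommand{\Reg}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\I}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\y}{\mathbf y}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{Barycentric decomposition of quantum measurements\\
on arbitrary outcome spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiribella, D'Ariano and Schlingemann proved that a positive operator valued
measure (POVM) on a finite dimensional system, with a second countable locally
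compact outcome space, is a barycenter of extreme POVMs. We determine how far
these assumptions can be dropped, for POVMs with values in a von Neumann algebra
$\A$ on a separable Hilbert space. Every regular POVM on every Hausdorff space is
a barycenter of extreme regular POVMs, and the same holds for instruments with an
arbitrary output Hilbert space. The mixing measure for POVMs can always be chosen
Radon if and only if $\A$ is a direct sum of matrix algebras. These are also
exactly the algebras for which a decomposition exists on every measurable space.
For one mode of light, homodyne tomography yields counterexamples on a subset of
the plane and on a first countable locally compact space.
\end{abstract}

\section{Introduction}

An experimenter who picks an apparatus at random performs a measurement whose
statistics is an average of positive operator valued measures (POVMs). The extreme
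POVMs are those in which no randomness of this kind is hidden. A basic structural
question is whether all the classical randomness of a measurement $M$ can be made
explicit, that is, whether
\begin{equation}\label{eq:intro}
M(\Delta)=\int p(\dd\omega)\,P_\omega(\Delta)\qquad\text{for every event }\Delta,
\end{equation}
with $p$ a probability measure and each $P_\omega$ extreme.

Chiribella, D'Ariano and Schlingemann \cite{CDS07,CDS} obtained such a
decomposition in dimension $d<\infty$ for second countable locally compact outcome
spaces. They also showed that the extreme POVMs have at most $d^2$ outcomes.
Without second countability they reached only the closure of the set of extreme
points, and left open whether the extreme points suffice. Earlier, Ali \cite{Ali}
had obtained decompositions into subnormalized operator measures. More recently,
Pellonp\"a\"a, Haapasalo and Uola \cite{PHU} extended the theorem of \cite{CDS} to
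separable Hilbert spaces, and to instruments with finite dimensional output. Their
outcome spaces are again second countable and locally compact.

This paper removes those restrictions where possible, and identifies the systems
for which it is not. The system is described by a von Neumann algebra $\A$ on a
separable Hilbert space $\HH$, the usual case being $\A=B(\HH)$. There are three
results.

\emph{i)} For every $\A$, Eq.~\eqref{eq:intro} holds for all regular POVMs on all
Hausdorff spaces. It also holds for regular instruments, with no restriction on
the output Hilbert space (Theorem~\ref{thm:regular}). Here $p$ is defined on the
$\sigma$-algebra generated by the outcome probabilities.

\emph{ii)} One may ask in addition that $p$ be a Radon measure on the extreme
POVMs, as it is in \cite{CDS}. One may also ask for Eq.~\eqref{eq:intro} on
arbitrary measurable spaces. Each of these statements holds if and only if $\A$ is
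a direct sum of matrix algebras (Theorem~\ref{thm:char}). In particular, the
question left open in \cite{CDS} has a positive answer, and for $\A=B(\HH)$ each
statement characterizes finite dimension.

\emph{iii)} When $\A=B(\HH)$ and $\dim\HH=\infty$, Eq.~\eqref{eq:intro} already
fails on a separable metric space, and its Radon version fails on a first
countable locally compact space (Theorem~\ref{thm:homodyne}).

The first result rests on a variant of the Bishop--de Leeuw theorem \cite{BdL}. It
is an operator counterpart of the representation theorems of von Weizs\"acker and
Winkler for sets of scalar measures \cite{vW,vWW}. The positive half of the second
result is proved by a sampling formula, without Choquet theory. The
counterexamples use a continuous spectrum to force the form of the components
$P_\omega$. The outcome space is then chosen so that extreme components of this
form do not exist, or cannot be collected in compact sets of positive measure.

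Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:ext} collects
three facts on extreme POVMs. The decompositions are constructed in
Section~\ref{sec:bary}. Section~\ref{sec:char} contains the characterization, and
Section~\ref{sec:hom} the examples based on homodyne tomography. The lemma needed
from Choquet theory is proved in the Appendix.

\section{Measurements and barycenters}\label{sec:def}

\subsection{POVMs and instruments}

Throughout, $\A$ is a von Neumann algebra on a separable Hilbert space. The letter
$\rho$ denotes a normal functional on $\A$, and $\rho_0$ is a fixed faithful normal
state. We write $\mathrm M_d$ for the $d\times d$ complex matrices, $\chi_\Delta$
for an indicator function, and $\lambda$ for Lebesgue measure on $[0,1]$.

\begin{defi}
A \emph{POVM} on a measurable space $(Y,\Sigma)$ is a $\sigma$-weakly countably
additive map $M:\Sigma\to\A$ with $M(\Delta)\ge0$ and $M(Y)=\I$. It is
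\emph{discrete} if $M(\Delta)=\sum_i\chi_\Delta(y_i)M_i$ for countably many points
$y_i$ and operators $M_i\ge0$. If $Y$ is a Hausdorff space with its Borel
$\sigma$-algebra, $M$ is \emph{regular} if $\rho_0\circ M$ is a Radon measure,
i.e.\ inner regular with respect to compact sets.
\end{defi}

For a regular $M$ and any normal state $\rho$, the measure $\rho\circ M$ is Radon
by absolute continuity. We put $M(f)=\int f\,\dd M$ for bounded measurable $f$,
and $\pi_*M=M\circ\pi^{-1}$ for a measurable map $\pi$.

\begin{defi}
Let $\KK$ be any nonzero Hilbert space. An \emph{instrument} with output $\KK$ is
a map $J:\Sigma\times B(\KK)\to\A$ with $J(Y,\I)=\I$, which is $\sigma$-weakly
countably additive in the first argument, and linear, normal and completely
positive in the second. It is \emph{regular} if the POVM $J(\cdot,\I)$ is regular.
\end{defi}

POVMs are the instruments with $\KK=\mathbb C$.

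\subsection{Convexity and topology}

The set of extreme points of a convex set $K$ is denoted by $\partial K$. A measure
dominated by a finite Radon measure is Radon. Hence the set $\Reg(Y,\A)$ of regular
POVMs is a face of the set of all POVMs, and extremality has the same meaning in
both sets. The same is true for instruments.

We give $\Reg(Y,\A)$ the coarsest topology in which $P\mapsto\rho(P(U))$ is lower
semicontinuous for all open sets $U$ and normal states $\rho$. Then
$P\mapsto\rho(P(f))$ is continuous for bounded continuous $f$. By Dynkin's lemma,
$P\mapsto\rho(P(\Delta))$ is Borel for Borel $\Delta$. The topology is Hausdorff,
because two distinct Radon probability measures $m,m'$ admit disjoint open sets
with $m(U)+m'(U')>1$. For locally compact $Y$ it is the weak* topology used in
\cite{CDS}.

\begin{defi}
A POVM $M$ is a \emph{barycenter} of a set $\mathcal U$ of POVMs if there are a
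probability space $(\Omega,p)$ and elements $P_\omega\in\mathcal U$ such that, for
all $\rho$ and all $\Delta\in\Sigma$, the function
$\omega\mapsto\rho(P_\omega(\Delta))$ is measurable and
\[
\rho(M(\Delta))=\int p(\dd\omega)\,\rho(P_\omega(\Delta)).
\]
We speak of a \emph{Borel} (\emph{Radon}) barycenter if
$\Omega=\mathcal U\subseteq\Reg(Y,\A)$, $P_\omega=\omega$, and $p$ is a Borel
(Radon) measure on the subspace $\mathcal U$. Barycenters of instruments are
defined in the same way, through the numbers $\rho(J(\Delta,B))$.
\end{defi}

\section{Properties of extreme POVMs}\label{sec:ext}

The three facts below use standard perturbation arguments. We include the proofs
because the outcome space is an arbitrary measurable space.

\begin{lem}\label{lem:inj}
If $P$ is extreme and $P(f)=0$ for a bounded measurable $f$, then $f=0$ almost
everywhere with respect to $\rho_0\circ P$.
\end{lem}

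\begin{proof}
We may take $f$ real with $|f|\le1$. The POVMs
$\Delta\mapsto P((1\pm f)\chi_\Delta)$ have average $P$. Thus $P(f\chi_\Delta)=0$
for all $\Delta$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $\Delta_1,\dots,\Delta_r$ be a measurable partition of $Y$, let
$y_i\in\Delta_i$, and let $(e_1,\dots,e_r)$ be an extreme POVM on $\{1,\dots,r\}$.
Then $P(\Delta)=\sum_i\chi_\Delta(y_i)e_i$ is extreme.
\end{lem}

\begin{proof}
If $P=(P_++P_-)/2$, then $P_\pm$ vanish on measurable sets containing no $y_i$.
Hence $P_\pm(\Delta)=\sum_i\chi_\Delta(y_i)P_\pm(\Delta_i)$, and
$P_\pm(\Delta_i)=e_i$ by extremality of $(e_i)$.
\end{proof}

\begin{lem}\label{lem:sharp}
Suppose that $L_\infty[0,1]$ is a maximal abelian subalgebra of $\A$, and let
$E(B)=\chi_B$ for Borel $B\subseteq[0,1]$. Let $\pi:Y\to[0,1]$ be measurable.
\begin{enumerate}
\item[(a)] If $\pi_*M=E$ and $M=\int p(\dd\omega)P_\omega$, then
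$\pi_*P_\omega=E$ for almost all $\omega$.
\item[(b)] If $P$ is extreme and $\pi_*P=E$, then $f\mapsto P(f)$ is a
$*$-homomorphism into $L_\infty[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $e=\I-E(B)$. The nonnegative function $\rho_0(eP_\omega(\pi^{-1}B)e)$ has
integral zero, so $P_\omega(\pi^{-1}B)\le E(B)$ almost surely. The same inequality
for the complement of $B$ gives equality. It remains to let $B$ run through a
countable generating algebra.

(b) We have $P(\Delta\cap\pi^{-1}B)\le E(B)$ and
$P(\Delta\setminus\pi^{-1}B)\le\I-E(B)$. So $P(\Delta)$ commutes with every $E(B)$,
and lies in $L_\infty[0,1]$. For fixed $\Delta$ the formulas
\[
P_+(\Gamma)=P(\Gamma\cap\Delta)+(\I-P(\Delta))P(\Gamma),\qquad
P_-(\Gamma)=P(\Gamma\setminus\Delta)+P(\Delta)P(\Gamma)
\]
therefore define POVMs, whose average is $P$. Extremality gives
$P(\Gamma\cap\Delta)=P(\Delta)P(\Gamma)$.
\end{proof}

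\section{Barycentric decomposition}\label{sec:bary}

\subsection{Case of regular measurements}

\begin{thm}[Barycentric decomposition of regular instruments]\label{thm:regular}
Let $Y$ be any Hausdorff space and $\KK$ any Hilbert space. Every regular
instrument on $Y$ with output $\KK$ is a barycenter of the extreme regular
instruments. In particular, every $M\in\Reg(Y,\A)$ is a barycenter of
$\partial\Reg(Y,\A)$.
\end{thm}

\begin{proof}
Call the instrument $J_0$. By regularity it is concentrated on a countable union
of disjoint compact sets. Their topological sum $Y'$ is locally compact, and its
Borel sets are the Borel subsets of $Y$ contained in the union. The regular
instruments on $Y'$ form a face of those on $Y$, and this face contains $J_0$. We
may therefore assume that $Y$ is locally compact.

Let $K$ be the set of completely positive contractions
$\Phi:C_0(Y)\otimes B_0(\KK)\to\A$, where $B_0(\KK)$ denotes the compact operators.
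This set is convex, and compact for pointwise $\sigma$-weak convergence. A
nondegenerate representation of $C_0(Y)\otimes B_0(\KK)$ has the form
$f\otimes B\mapsto F(f)\otimes B$, with $F$ a regular spectral measure. So
Stinespring's theorem gives $\Phi(f\otimes B)=V^*(F(f)\otimes B)V$ with
$\|V\|\le1$. The formula
\[
J(\Delta,B)=V^*(F(\Delta)\otimes B)V
\]
defines a regular instrument, except that only $J(Y,\I)\le\I$ holds. Its values
lie in $\A$, since $F(\Delta)\otimes B$ is in the weak closure of the
representation. Conversely, such a $J$ defines an element of $K$ by
$\Phi(f\otimes B)=\int f(y)J(\dd y,B)$. By regularity and normality the two
constructions are mutually inverse, and we identify $\Phi$ with $J$.

Let $p$ be a maximal Radon probability measure on $K$ with barycenter $J_0$ (see
the Appendix). Fix a normal state $\rho$ and an operator $0\le B\le\I$, and put
$h_\Delta(J)=\rho(J(\Delta,B))$. For open $U$, the function $h_U$ is the supremum
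of the upward directed family of continuous affine functions
\[
a(\Phi)=\rho\bigl(\Phi(f\otimes B^{1/2}\Pi B^{1/2})\bigr),
\]
where $f\in C_0(Y)$, $0\le f\le\chi_U$, and $\Pi$ is a projection of finite rank.
Thus $h_U$ is lower semicontinuous, and $\int h_U\,\dd p=h_U(J_0)$ because $p$ is
Radon. By Dynkin's lemma every $h_\Delta$ is Borel.

Given a Borel set $\Delta$ and $\varepsilon>0$, choose a compact $C$ and an open
$U$ with $C\subseteq\Delta\subseteq U$ and $h_{U\setminus C}(J_0)<\varepsilon$.
Choose $a$ as above with $h_U(J_0)-a(J_0)<\varepsilon$. The function
$g=h_U-a+h_{U\setminus C}$ is bounded, affine and lower semicontinuous, and
\[
|h_\Delta-a|\le g,\qquad \int g\,\dd p=g(J_0)<2\varepsilon .
\]
Since $\varepsilon$ is arbitrary, $\int h_\Delta\,\dd p=h_\Delta(J_0)$. Moreover,
$h_\Delta$ satisfies the hypothesis of Lemma~\ref{lem:thick} of the Appendix.

Let $\mathcal F$ be the $\sigma$-algebra on $K$ generated by all these functions,
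as $\rho$, $B$ and $\Delta$ vary. Each set in $\mathcal F$ depends on countably
many of them. By Lemma~\ref{lem:thick}, a set in $\mathcal F$ that misses
$\partial K$ is null. Hence $\tilde p(S\cap\partial K)=p(S)$, $S\in\mathcal F$, is
a well defined probability measure on $\partial K$, and
$\int h_\Delta\,\dd\tilde p=h_\Delta(J_0)$. By linearity this identity extends to
all $\rho$ and $B$.

Finally, the function $\rho_0(J(Y,\I))\le1$ has integral $1$. Since $\rho_0$ is
faithful, $J(Y,\I)=\I$ on a measurable set of full $\tilde p$-measure. We restrict
$\tilde p$ to that set.
\end{proof}

\begin{rem}
If $Y$ is second countable and locally compact and $\KK$ is separable, then $K$ is
metrizable and $\mathcal F$ is its Borel $\sigma$-algebra. The measure $\tilde p$
is then Radon. For $\dim\KK<\infty$ this is the theorem of \cite{PHU}.
\end{rem}

\subsection{Case of matrix algebras}

Let now $\A=\mathrm M_d$, and let $M$ be a POVM on an arbitrary measurable space.
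Let $\mathcal V$ be the real span of the operators $M(\Delta)$, with the
Hilbert--Schmidt product, and put $r=\dim\mathcal V\le d^2$. The POVM has a
measurable density $D:Y\to\mathcal V$ with respect to the probability measure
$\mu=\tr M/d$. After a change on a null set, $D(y)\ge0$ and $\tr D(y)=d$ for all
$y$. In particular, $D$ is bounded.

For $\y=(y_1,\dots,y_r)$, let $\vol(\y)$ be the volume of the parallelepiped
spanned by $D(y_1),\dots,D(y_r)$ in $\mathcal V$. Let $C(\y)$ be the convex cone
generated by these vectors. When $\vol(\y)>0$ we define the coefficients $w_i(\y)$
and the solid angle $\alpha(\y)$ by
\[
\I=\sum_{i=1}^r w_i(\y)D(y_i),\qquad
\alpha(\y)=\lim_{\varepsilon\to0}\frac{|C(\y)\cap B_\varepsilon|}{|B_\varepsilon|}.
\]
Here $B_\varepsilon\subset\mathcal V$ is the ball of radius $\varepsilon$ about
$\I$, and the ratio of volumes is constant for small $\varepsilon$. When
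$\vol(\y)=0$ we put $w_i=\alpha=0$. The weight $W=\alpha\cdot\vol$ is bounded,
measurable and symmetric. It is positive exactly when the $D(y_i)$ form a basis and
all $w_i(\y)\ge0$.

For $r=2$ the next lemma is the classical two-point decomposition of a centered
distribution (see \cite{Pinelis}). Its proof uses a symmetrization in the spirit of
Ermakov and Zolotukhin \cite{EZ}, who sample with the weight $\vol^2$ and allow
coefficients of both signs. For the positivity of $c$, compare \cite{Hayakawa}.

\begin{lem}\label{lem:sample}
The constant $c=\int W\,\dd\mu^{\otimes r}$ is positive, and every bounded
measurable $f$ satisfies
\begin{equation}\label{eq:sample}
\int\mu^{\otimes r}(\dd\y)\,W(\y)\sum_{i=1}^r w_i(\y)f(y_i)=c\int f\,\dd\mu .
\end{equation}
\end{lem}

\begin{proof}
If $\vol(\y)>0$, expand $D(y_0)=\sum_{i=1}^r b_i(y_0,\y)D(y_i)$ and put
\[
R(y_0;\y)=W(\y)\Bigl[f(y_0)-\sum_{i=1}^r b_i(y_0,\y)f(y_i)\Bigr].
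\]
Otherwise put $R=0$. By Cramer's rule $R$ is bounded. Since $\int D\,\dd\mu=\I$, we
have $\int b_i(y_0,\y)\,\mu(\dd y_0)=w_i(\y)$. Thus Eq.~\eqref{eq:sample} says that
$\int R\,\dd\mu^{\otimes(r+1)}=0$. By symmetry of the product measure, it suffices
to prove the pointwise identity
\begin{equation}\label{eq:sym}
\sum_{i=0}^rR(y_i;\y^{(i)})=0,
\end{equation}
where $\y^{(i)}$ is $(y_0,\dots,y_r)$ with $y_i$ omitted.

If the vectors $v_i=D(y_i)$ do not span $\mathcal V$, all terms vanish. Otherwise
they satisfy a relation $\sum_i\gamma_iv_i=0$, unique up to a factor, and we can
take $|\gamma_i|=\vol(\y^{(i)})$. Solving the relation for $v_i$ when
$\gamma_i\neq0$, we find
\[
R(y_i;\y^{(i)})=\sgn(\gamma_i)\,\alpha(\y^{(i)})\sum_{j=0}^r\gamma_jf(y_j).
\]
We claim that
\begin{equation}\label{eq:cones}
\sum_{i=0}^r\sgn(\gamma_i)\,\chi_{C(\y^{(i)})}(\xi)=0
\qquad\text{for almost all }\xi\in\mathcal V .
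\end{equation}
Averaging this over a small ball $B_\varepsilon$ gives Eq.~\eqref{eq:sym}.

To prove the claim, take $\xi$ outside the subspaces spanned by $r-1$ of the $v_i$.
The solutions of $\xi=\sum_ix_iv_i$ form a line $x+t\gamma$, at no point of which
two coordinates vanish. Taking traces gives $\sum_i\gamma_i=0$, so $\gamma$ has
entries of both signs. Hence $T=\{t: x+t\gamma\ge0\}$ is empty or a compact
interval. For $\gamma_i\ne0$, we have $\xi\in C(\y^{(i)})$ exactly when the $i$-th
coordinate vanishes somewhere on $T$. If $T$ is empty, this never happens.
Otherwise it happens for exactly one $i$ with $\gamma_i>0$, at the left endpoint,
and for exactly one $i$ with $\gamma_i<0$, at the right endpoint. This proves
Eq.~\eqref{eq:cones}.

It remains to show that $c>0$. Consider the compact set
$\Lambda=\{\ell\in\mathcal V:\|\ell\|=1,\ \langle\ell,\I\rangle\le0\}$. For
$\ell\in\Lambda$, the function $\langle\ell,D\rangle$ is negative on a set of
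positive measure. Indeed, its integral is nonpositive, and it cannot vanish almost
everywhere because the $M(\Delta)$ span $\mathcal V$. By compactness there are
balls $O_1,\dots,O_m\subset\mathcal V$ with $\mu(D^{-1}O_j)>0$, such that each
$\ell\in\Lambda$ is negative on one of them. Whenever $D(y_j)\in O_j$ for all $j$,
the separation theorem shows that $\I$ is interior to the cone generated by
$D(y_1),\dots,D(y_m)$. By Carath\'eodory's theorem, some $r$ of these vectors form
a basis whose cone contains $\I$. Such $m$-tuples have positive
$\mu^{\otimes m}$-measure, and there are finitely many choices of $r$ indices.
Hence $\mu^{\otimes r}\{W>0\}>0$.
\end{proof}

\begin{thm}[Barycentric decomposition for matrix algebras]\label{thm:matrix}
Every POVM with values in $\mathrm M_d$, on any measurable space, is a barycenter
of extreme POVMs concentrated on at most $r\le d^2$ points. If $Y$ is Hausdorff and
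the POVM is regular, it is a Radon barycenter of these POVMs.
\end{thm}

\begin{proof}
Let $\mathcal P$ be the compact convex set of POVMs on $\{1,\dots,r\}$, and let $n$
be its dimension. If $W(\y)>0$, then $x(\y)=(w_i(\y)D(y_i))_{i=1}^r$ belongs to
$\mathcal P$. Applying Lemma~\ref{lem:sample} to the matrix elements of
$\chi_\Delta D$, we get
\begin{equation}\label{eq:explicit}
M(\Delta)=\frac1c\int\mu^{\otimes r}(\dd\y)\,W(\y)
\sum_{i=1}^r\chi_\Delta(y_i)\,x_i(\y).
\end{equation}

By the theorems of Minkowski and Carath\'eodory, each $x\in\mathcal P$ is a convex
combination $\sum_{j=0}^nt_j(x)e^j(x)$ of extreme points. Both $\mathcal P$ and
$\partial\mathcal P$ are semialgebraic. A semialgebraic surjection has a
semialgebraic section \cite[Ch.~6]{vdD}, so $t_j$ and $e^j$ can be chosen Borel.

Let $\Omega$ be the set of pairs $\omega=(\y,j)$ with $W(\y)>0$ and $0\le j\le n$.
Give it the probability measure $c^{-1}W(\y)\,t_j(x(\y))\,\mu^{\otimes r}(\dd\y)$,
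and put
\[
P_\omega(\Delta)=\sum_{i=1}^r\chi_\Delta(y_i)\,e^j_i(x(\y)).
\]
By Eq.~\eqref{eq:explicit} the barycenter is $M$. The values $D(y_i)$ are distinct,
so the points $y_i$ lie in different cells of a measurable partition. By
Lemma~\ref{lem:finite} each $P_\omega$ is extreme.

If $\mu$ is Radon, then $\mu^{\otimes r}$ extends to a Radon measure on $Y^r$
\cite[\S417]{Fremlin}, and we use this extension. The map
$Y^r\times\mathcal P\to\Reg(Y,\mathrm M_d)$ sending $(\y,e)$ to
$\sum_i\delta_{y_i}e_i$ is continuous. By Lusin's theorem, applied to
$e^j(x(\y))$, the map $\omega\mapsto P_\omega$ is continuous on compact subsets of
$\Omega$ of measure arbitrarily close to $1$. The image measure is therefore Radon.
\end{proof}

\begin{rem}
A Radon probability measure is concentrated on a $\sigma$-compact set. For every
locally compact $Y$, the closure of the extreme points used in \cite{CDS} can thus
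be replaced by a $\sigma$-compact set consisting of extreme points.
\end{rem}

\section{Characterization of the systems with unrestricted decompositions}
\label{sec:char}

\subsection{Two obstructions}

In the next two lemmas $L_\infty[0,1]$ is a maximal abelian subalgebra of $\A$, and
$E$ is as in Lemma~\ref{lem:sharp}. We fix a normal state $\tau$ on $\A$ extending
the Lebesgue integral. Both lemmas concern the same experiment: measure the sharp
observable $x$, and append an independent uniform random number $u$. In formulas,
\begin{equation}\label{eq:noise}
M(f)(x)=\int_0^1f(x,u)\,\dd u,\qquad f\in L_\infty([0,1]^2).
\end{equation}

We need the following consequence of a theorem of Gitik and Shelah \cite{GS} (see
also \cite[\S543]{Fremlin}), which requires no additional set theoretic axiom.
\emph{If an atomless probability measure $m$ is defined on all subsets of a set,
then its measure algebra is not separable for the metric $m(B\triangle B')$.}

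\begin{lem}\label{lem:lebesgue}
Let $Y=[0,1]^2$ carry the $\sigma$-algebra of Lebesgue measurable sets. The POVM
defined by Eq.~\eqref{eq:noise} is not a barycenter of extreme POVMs.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{lem:sharp}, with $\pi(x,u)=x$, provides a POVM $P$ with
$\pi_*P=E$ that acts as a $*$-homomorphism into $L_\infty[0,1]$. Let
$g:[0,1]\to[0,1]$ be a Borel representative of $P(u)$. Then $P((u-g(x))^2)=0$, so
$P$ is concentrated on the graph of $g$. Every subset of this graph is Lebesgue
measurable. Hence, for every $B\subseteq[0,1]$, we can define
\[
e(B)=P(\{(x,g(x)):x\in B\}),\qquad m(B)=\tau(e(B)).
\]
The measure $m$ extends $\lambda$, so it is atomless. Moreover,
$m(B\triangle B')=\|e(B)-e(B')\|_1$, and $L_1[0,1]$ is separable. This contradicts
the Gitik--Shelah theorem.
\end{proof}

\begin{lem}\label{lem:stone}
Let $Y$ be the compact Hausdorff space with $C(Y)=L_\infty([0,1]^2)$. The regular
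POVM on $Y$ defined by Eq.~\eqref{eq:noise} is not a Radon barycenter of
$\partial\Reg(Y,\A)$.
\end{lem}

\begin{proof}
Suppose that $p$ is a Radon representing measure. We will construct a unitary
$f\in C(Y)$ such that $P\mapsto P(f)$ cannot be continuous on a certain compact set
of positive measure.

The coordinate $x$, regarded as an element of $C(Y)$, is a map $\pi:Y\to[0,1]$ with
$\pi_*M=E$. By Lemma~\ref{lem:sharp} there is a compact set $\mathcal C$ with
$p(\mathcal C)>0$, whose elements act as unital $*$-homomorphisms
$P:C(Y)\to L_\infty[0,1]$ with $P(x)=x$. For $P,P'\in\mathcal C$ and $f\in C(Y)$ we
have
\[
\|P(f)-P'(f)\|_2^2=\tau(P(|f|^2))-2\operatorname{Re}\tau(P'(f)^*P(f))
+\tau(P'(|f|^2)).
\]
So $P\mapsto P(f)$ is continuous from $\mathcal C$ to $L_2[0,1]$ with its norm
topology. Moreover,
\begin{equation}\label{eq:L2}
\int_{\mathcal C}p(\dd P)\,\|P(f)\|_2^2\le\tau(M(|f|^2))=\iint|f|^2\,\dd x\,\dd u .
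\end{equation}

Put $g_P=P(u)$. We claim that each bounded Borel function $f$ on the square
satisfies
\begin{equation}\label{eq:section}
P(f)=f(\,\cdot\,,g_P(\cdot))\qquad\text{for almost all }P\in\mathcal C .
\end{equation}
For polynomials this holds for all $P\in\mathcal C$. Suppose it holds for functions
$f_n$ that converge boundedly and pointwise to $f$. The right-hand sides converge
in $L_2$ for every $P$. By Eq.~\eqref{eq:L2}, a subsequence of $P(f_n)$ converges
to $P(f)$ for almost every $P$. The claim follows by the monotone class theorem.

Choose $g$ in the support of the image of $p|_{\mathcal C}$ under
$P\mapsto g_P\in L_2$, and fix a Borel representative. The graph of $g$ is Lebesgue
null. Applying Eq.~\eqref{eq:section} to its indicator function, we see that
$\lambda\{g_P=g\}=0$ for almost all $P\in\mathcal C$.

We now choose $1=\delta_1>\delta_2>\dots>0$ so that each of the Borel sets
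\[
\mathcal C_n=\bigl\{P\in\mathcal C:\
\lambda\{\delta_{n+1}<|g_P-g|\le\delta_n\}>1-1/n\bigr\}
\]
has positive measure. Given $\delta_n$, the inequality
$\lambda\{|g_P-g|\le\delta_n\}>1-1/n$ holds whenever $\|g_P-g\|_2$ is small enough,
hence on a set of positive measure. For almost every $P$ we have
$\lambda\{|g_P-g|\le\delta\}\to0$ as $\delta\to0$. So any sufficiently small
$\delta_{n+1}$ will do.

Define $f(x,u)=\exp(2\pi inx)$ where $\delta_{n+1}<|u-g(x)|\le\delta_n$, and $f=1$
elsewhere. Choose $P_n\in\mathcal C_n$ satisfying Eq.~\eqref{eq:section} for this
$f$. Then
\[
\|P_n(f)-\exp(2\pi inx)\|_2^2\le4/n .
\]
The exponentials are orthonormal, so $(P_n(f))$ has no convergent subsequence. But
it lies in the compact set $\{P(f):P\in\mathcal C\}\subset L_2$, a contradiction.
\end{proof}

\subsection{The characterization}

\begin{thm}[Range of validity of the barycentric decomposition]\label{thm:char}
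For a von Neumann algebra $\A$ on a separable Hilbert space, the following are
equivalent.
\begin{enumerate}
\item[(1)] $\A$ is a finite or countable direct sum of matrix algebras.
\item[(2)] For every Hausdorff space $Y$, every $M\in\Reg(Y,\A)$ is a Radon
barycenter of $\partial\Reg(Y,\A)$.
\item[(3)] Statement (2) holds for every compact Hausdorff space.
\item[(4)] On every measurable space, every POVM is a barycenter of extreme POVMs.
\item[(5)] Every Borel POVM on $[0,1]$ is a barycenter of discrete POVMs.
\end{enumerate}
If they hold, the extreme POVMs in (2) and (4) can be chosen discrete, with at most
$\dim\A$ outcomes. For $\A=B(\HH)$, they hold if and only if $\dim\HH<\infty$.
\end{thm}

\begin{proof}
Let $\A=\bigoplus_n\mathrm M_{d_n}$. A POVM is then a sequence $(M_n)$ of POVMs
with values in $\mathrm M_{d_n}$, and it is extreme exactly when every $M_n$ is.
Apply Theorem~\ref{thm:matrix} to each $M_n$, and take the product of the
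probability spaces. The resulting components are extreme and discrete, with at most
$\sum_nd_n^2$ outcomes. This proves (4) and (5). For Hausdorff $Y$, the space
$\Reg(Y,\A)$ is the topological product of the spaces $\Reg(Y,\mathrm M_{d_n})$. A
countable product of Radon probability measures extends to a Radon measure
\cite[\S417]{Fremlin}. This proves (2), and hence (3).

Conversely, suppose that (1) fails. Write $\A=\A_c\oplus\bigoplus_nB(\HH_n)$, where
$\A_c$ has no minimal projections. Either some $\HH_n$ is infinite dimensional, or
$\A_c\ne0$. In the first case $L_\infty[0,1]$ is maximal abelian in
$B(\HH_n)\simeq B(L_2[0,1])$. In the second case, take any maximal abelian
subalgebra of $\A_c$. A minimal projection of this subalgebra would be minimal in
$\A_c$, so there is none. Since the Hilbert space is separable, the subalgebra is
isomorphic to $L_\infty[0,1]$. In both cases there is a central projection
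$z\neq0$ such that $L_\infty[0,1]$ is maximal abelian in $z\A$.

For $z\A$, Lemma~\ref{lem:stone} refutes (2) and (3), and Lemma~\ref{lem:lebesgue}
refutes (4). Lemma~\ref{lem:sharp}(a), applied to $M=E$ and the identity map,
refutes (5). Given a counterexample $M$ for $z\A$, consider $M+(\I-z)\delta_y$ for
any outcome $y$. The map $P\mapsto zP$ preserves extremality, regularity and
discreteness, and it is continuous on regular POVMs. A decomposition of
$M+(\I-z)\delta_y$ would therefore give one of the same kind for $M$. So (2)--(5)
fail for $\A$.
\end{proof}

\section{Counterexamples from homodyne tomography}\label{sec:hom}

The outcome spaces of Section~\ref{sec:char} are large. For $\A=B(\HH)$ with
$\dim\HH=\infty$, they can be replaced by spaces much closer to those of
\cite{CDS,PHU}.

\subsection{Rigidity of the homodyne POVM}

Let $\HH=L_2(\R)$, with position $\hat q$ and momentum $\hat p$. Let $E_\theta$ be
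the spectral measure of the quadrature $Q_\theta=\hat q\cos\theta+\hat p\sin\theta$.
On the Borel sets of the strip $Z=[0,1]\times\R$, define
\[
G_\theta(\Gamma)=E_\theta(\{x:(\theta,x)\in\Gamma\}),\qquad
G=\int_0^1G_\theta\,\dd\theta .
\]
Thus $G$ describes homodyne detection with a random phase that is recorded. It
vanishes on Lebesgue null sets.

We use two standard facts on the characteristic function
$(k_1,k_2)\mapsto\tr[Te^{i(k_1\hat q+k_2\hat p)}]$ of a trace class operator $T$.
It vanishes at infinity \cite{Werner}, and every Schwartz function on $\R^2$ is the
characteristic function of some trace class operator \cite{KKW}.

\begin{lem}\label{lem:rigid}
Let $\pi:Y\to Z$ be measurable, let $\pi_*M=G$, and let
$M=\int p(\dd\omega)P_\omega$. Outside a null set of $\omega$, if $P_\omega$ is
extreme then $\pi_*P_\omega=G_t$ for some $t\in[0,1]$.
\end{lem}

\begin{proof}
We first show that a positive operator measure $N\le G$ with $N(Z)\in\R\I$
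satisfies
\begin{equation}\label{eq:rigid}
N=\int\nu_N(\dd\theta)\,G_\theta,\qquad
\text{where }\nu_N(B)=\rho_0(N(B\times\R)).
\end{equation}
Write $Q_\theta=U_\theta^*\hat qU_\theta$, with $U_\theta$ the evolution of the
harmonic oscillator. The isometry $V:\HH\to L_2(Z)$ given by
$(V\psi)(\theta,x)=(U_\theta\psi)(x)$ satisfies $G(\Gamma)=V^*\chi_\Gamma V$. By
Arveson's Radon--Nikodym theorem \cite[Thm.~1.4.2]{Arveson}, we have
$N(\Gamma)=V^*\chi_\Gamma FV$ for a positive contraction $F$ commuting with all
$\chi_\Gamma$. Since $L_\infty(Z)$ is maximal abelian, $F$ is multiplication by a
bounded Borel function $f$. So $N(\Gamma)=G(f\chi_\Gamma)$.

Take $a\in C_c^\infty(0,1)$ and $b\in C_c^\infty(\R\setminus\{0\})$. The map
$(\theta,k)\mapsto(k\cos\theta,k\sin\theta)$ is a diffeomorphism of
$(0,1)\times(\R\setminus\{0\})$ onto an open subset of $\R^2$. Hence there is a
trace class $T$ with $\tr[Te^{ikQ_\theta}]=a(\theta)b(k)$ for all
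$\theta\in[0,1]$ and $k\in\R$. In particular $\tr T=0$. Moreover,
$\tr[TE_\theta(\dd x)]=a(\theta)\beta(x)\,\dd x$, where $\beta$ is the Schwartz
function with $\int e^{ikx}\beta(x)\,\dd x=b(k)$. Therefore
\[
0=\tr[TN(Z)]=\int\dd x\,\beta(x)\int_0^1\dd\theta\,a(\theta)f(\theta,x).
\]
Since $b$ is arbitrary, the inner integral is a bounded function of $x$ whose
Fourier transform is supported at the origin. It is thus a bounded polynomial, that
is, a constant. Since $a$ is arbitrary, $f$ agrees almost everywhere with a
function of $\theta$ alone. This proves Eq.~\eqref{eq:rigid}.

Put $N_\omega=\pi_*P_\omega$. For each measurable $S\subseteq\Omega$,
Eq.~\eqref{eq:rigid} applies to $N=\int_Sp(\dd\omega)N_\omega$. It says that, for
fixed $\rho$ and $\Gamma$, the function
\[
\omega\mapsto\rho(N_\omega(\Gamma))
-\int\nu_{N_\omega}(\dd\theta)\,\rho(G_\theta(\Gamma))
\]
has integral zero over every $S$. So this function vanishes almost surely. Let
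$\rho$ run through a countable dense set, and $\Gamma$ through a countable
generating algebra. We conclude that almost every $N_\omega$ satisfies
Eq.~\eqref{eq:rigid}.

For such $\omega$ we have $P_\omega(\theta\circ\pi)=t\I$, where $t$ is the mean of
$\nu_{N_\omega}$. If $P_\omega$ is extreme, Lemma~\ref{lem:inj} applied to
$\theta\circ\pi-t$ gives $\nu_{N_\omega}=\delta_t$.
\end{proof}

\subsection{Metrizable and first countable outcome spaces}

The first example below uses a Sierpi\'nski type set of full outer measure
\cite{Sierpinski}. The second is modeled on the examples of Bishop and de Leeuw
\cite{BdL}, in which a new fiber is attached at each point of an interval.

\begin{thm}[Failure in infinite dimensions]\label{thm:homodyne}
Let $\A=B(\HH)$, with $\HH$ separable and infinite dimensional.
\begin{enumerate}
\item[(a)] There is a Borel POVM on a subspace of $\R^2$ such that, in every
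barycentric decomposition, almost no component is extreme.
\item[(b)] There are a first countable locally compact Hausdorff space $Y$ and a
POVM $M\in\Reg(Y,\A)$ that is not a Radon barycenter of $\partial\Reg(Y,\A)$. This
POVM is a Borel barycenter of $\partial\Reg(Y,\A)$ if and only if Lebesgue measure
has a countably additive extension to all subsets of $[0,1]$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) There are continuum many compact subsets of $Z$ of positive measure, and each
meets continuum many lines $\{t\}\times\R$. By transfinite induction, choose a
point in each of these sets, never using a line twice. Let $Y$ be the set of chosen
points, and $\pi:Y\to Z$ the inclusion. Every Borel set disjoint from $Y$ is
Lebesgue null. Hence $M(\Gamma\cap Y)=G(\Gamma)$ defines a Borel POVM on $Y$, with
$\pi_*M=G$. No POVM $P$ on $Y$ satisfies $\pi_*P=G_t$, because $G_t$ has no atoms
and $Y$ has at most one point on the line $\{t\}\times\R$. The assertion follows
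from Lemma~\ref{lem:rigid}.

(b) \emph{The space.} Let $\mathbb T$ be the unit circle. As a set, let
$Y=Z\times\mathbb T$, with projection $\pi:Y\to Z$. For $t\in[0,1]$ define
$f_t:Y\to\mathbb T$ by
\[
f_t(\theta,x,s)=
\begin{cases}e^{ix/(\theta-t)},&\theta\ne t,\\ s,&\theta=t.\end{cases}
\]
Give $Y$ the coarsest topology that makes $\pi$ and all $f_t$ continuous. These
maps identify $Y$ with the set of $(\theta,x,(s_t)_t)\in Z\times\mathbb T^{[0,1]}$
such that $s_t=e^{ix/(\theta-t)}$ for all $t\ne\theta$. This set is closed. So $Y$
is locally compact Hausdorff, and $\pi$ is proper. Near a point $(t,x,s)$, each
$f_{t'}$ with $t'\neq t$ is a continuous function of $\pi$. The sets
$\pi^{-1}(O)\cap f_t^{-1}(A)$, with $O\ni(t,x)$ open and $A\ni s$ an open arc,
therefore form a neighborhood base. In particular, $Y$ is first countable.

\emph{The POVM.} We claim that for every Borel $\Delta\subseteq Y$ there are Borel
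sets $\Gamma,S\subseteq Z$, with $S$ Lebesgue null, such that
\begin{equation}\label{eq:saturated}
\Delta\setminus\pi^{-1}(S)=\pi^{-1}(\Gamma\setminus S).
\end{equation}
The sets with this property form a $\sigma$-algebra, so we may assume $\Delta$
closed. Then $\Gamma=\pi(\Delta)$ is closed. Let $S$ consist of the segment $x=0$
and of those $(t,x)\in\Gamma$ for which $t$ is not a density point of
$\{\theta:(\theta,x)\in\Gamma\}$. This Borel set is null by the Lebesgue density
theorem and Fubini's theorem.

Suppose that $(t,x)\in\Gamma$, $x\ne0$ and $(t,x,s)\notin\Delta$. Some basic
neighborhood $\pi^{-1}(O)\cap f_t^{-1}(A)$ of this point misses $\Delta$. Thus
$(\theta,x)\notin\Gamma$ for all $\theta\neq t$ near $t$ with
$e^{ix/(\theta-t)}\in A$. These $\theta$ have positive density at $t$, so
$(t,x)\in S$. This proves Eq.~\eqref{eq:saturated}.

Since $\Gamma$ is unique up to a null set, $M(\Delta)=G(\Gamma)$ defines a POVM
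with $\pi_*M=G$. It is regular, because the preimage of a compact subset of
$\Gamma\setminus S$ is a compact subset of $\Delta$.

\emph{Representing measures.} Let $p$ be a Borel probability measure on
$\partial\Reg(Y,\A)$ with barycenter $M$. The function
$t(P)=\rho_0(P(\theta\circ\pi))$ is continuous. The set
\[
L=\{P\in\partial\Reg(Y,\A):\ \pi_*P=G_{t(P)}\}
\]
is defined by countably many equalities between Borel functions, so it is Borel. By
Lemma~\ref{lem:rigid}, $p(L)=1$. Since $G(B\times\R)=\lambda(B)\I$, the
distribution of $t(P)$ is $\lambda$.

The key observation is that $t(\cdot)$ is locally constant on $L$. Let $P\in L$ and
$t=t(P)$. Since $|f_t|=1$, Lemma~\ref{lem:inj} gives $P(f_t)\neq0$. Choose $\rho$
with $\rho(P(f_t))=1$. If $P'\in L$ and $t(P')=\theta\ne t$, then
\[
\rho(P'(f_t))=\rho\bigl(e^{iQ_\theta/(\theta-t)}\bigr).
\]
The right-hand side tends to $0$ as $\theta\to t$, because characteristic functions
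vanish at infinity. Both $t(P')$ and $\rho(P'(f_t))$ are continuous in $P'$. Hence
$t(P')=t$ for all $P'\in L$ near $P$.

It follows that $t(\cdot)$ takes finitely many values on each compact subset of
$L$. Such subsets are null, so $p$ is not Radon. It also follows that
$\{P\in L:t(P)\in B\}$ is relatively open in $L$ for \emph{every}
$B\subseteq[0,1]$. Its $p$-measure defines an extension of $\lambda$ to all subsets
of $[0,1]$.

Conversely, let $P_\theta$ be the image of $E_\theta$ under the continuous map
$x\mapsto(\theta,x,1)$. It is regular and projection valued, hence extreme. By
Eq.~\eqref{eq:saturated}, $P_\theta(\Delta)=G_\theta(\Gamma)$ for almost all
$\theta$. So $M=\int_0^1P_\theta\,\dd\theta$. If $\lambda$ extends to all subsets,
the image of the extension under $\theta\mapsto P_\theta$ is a Borel representing
measure.
\end{proof}

\begin{rem}
Under the continuum hypothesis Lebesgue measure has no such extension \cite{Ulam},
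so the POVM in (b) has no Borel representing measure on the extreme points. The
formula $M=\int_0^1P_\theta\,\dd\theta$ nevertheless holds for every event, in
agreement with Theorem~\ref{thm:regular}. This is why that theorem is stated for
the $\sigma$-algebra generated by the outcome probabilities.
\end{rem}

\appendix
\section{Maximal measures and semicontinuous affine functions}

Let $K$ be a compact convex subset of a locally convex Hausdorff space. We use
three published results.
\begin{itemize}
\item Every point of $K$ is the barycenter of a Radon probability measure $p$ that
is maximal in the Choquet order. For such $p$ and real $f\in C(K)$, the integral
$\int f\,\dd p$ is the supremum of $\int q\,\dd p$ over continuous convex $q\le f$
(Mokobodzki's criterion; \cite[Secs.~4 and 10]{Phelps}).
\item An upper semicontinuous convex real function on $K$ attains its maximum on
$\partial K$ (Bauer's principle \cite{Bauer}).
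\item Let $(u_j)$ be a uniformly bounded sequence of real functions on $K$. If
every infinite convex combination of the $u_j$ attains its supremum on a subset
$K_0$, then $\sup_{K_0}\limsup_ju_j=\sup_K\limsup_ju_j$ (Simons' theorem
\cite{Simons}).
\end{itemize}
For continuous $h_n$, the following lemma is the Bishop--de Leeuw theorem.
Extensions of that theorem beyond Baire sets are known \cite{vW,vWW,Batty}. We give
a direct proof of the version needed here.

\begin{lem}\label{lem:thick}
Let $p$ be a maximal probability measure on $K$, and let
$h=(h_n)_{n\ge1}:K\to\R^{\mathbb N}$ be Borel. Suppose that for all $n$ and
$\varepsilon>0$ there are a continuous function $a$ and a bounded lower
semicontinuous affine function $g$ with $|h_n-a|\le g$ and
$\int g\,\dd p<\varepsilon$. If $S\subseteq\R^{\mathbb N}$ is Borel and
$p(h^{-1}S)>0$, then $h^{-1}S$ contains an extreme point.
\end{lem}

\begin{proof}
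For $n,k\ge1$, choose $a_{nk}$ and $g_{nk}$ as in the hypothesis, with
$\varepsilon=2^{-n-k}$. The function $F=\sum_{n,k}g_{nk}$ takes values in
$[0,\infty]$ and has integral at most $1$. Wherever $F$ is finite,
$\lim_ka_{nk}=h_n$ for all $n$. Hence the Baire set
\[
S'=\{x\in K:\ (\lim_ka_{nk}(x))_n\text{ exists and belongs to }S\}
\]
has positive measure. It suffices to find an extreme point of $K$ in
$S'\cap\{F<\infty\}$.

Choose a compact $G_\delta$ set $C\subseteq S'$ with $p(C)=3\eta>0$, and continuous
functions $0\le f_j\le1$ decreasing to $\chi_C$. By maximality there are continuous
convex $q_j\le f_j$ with $\int q_j\,\dd p\ge2\eta$. Put
\[
u_j=\max\{q_j-\eta F,\,0\}.
\]
Replacing $F$ by its partial sums exhibits $u_j$ as a decreasing limit of upper
semicontinuous convex functions. So $u_j$ is upper semicontinuous and convex. Also,
$0\le u_j\le f_j$ and $\int u_j\,\dd p\ge\eta$. By Fatou's lemma,
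$\sup_K\limsup_ju_j\ge\eta$.

Infinite convex combinations of the $u_j$ converge uniformly. They are therefore
upper semicontinuous and convex, and attain their maxima on $\partial K$. By
Simons' theorem there is $x\in\partial K$ with $\limsup_ju_j(x)>0$. This forces
$F(x)<\infty$ and $x\in C\subseteq S'$.
\end{proof}

\end{document}
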